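\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\I}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\title{The optimal integrability of the terminal value\\ for scalar super-linear BSDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study scalar backward stochastic differential equations (BSDEs) whose generator grows like $\beta|y|(\ln|y|)^\delta+\gamma|z|(\ln|z|)^\lambda$, with $\delta\in[0,1]$ and $\lambda\ge0$. We construct a function $\Psi$ such that a finite $\Psi$-moment of the data guarantees a solution of class (D), while no function $\Phi=o(\Psi)$ has this property. If $\lambda=0$, or if $\Psi$ grows more slowly than every power $y^q$ with $q>1$, this moment condition is necessary and sufficient as a condition on the law of the data. In all other cases no moment condition is necessary and sufficient. Uniqueness holds under the same integrability for convex, concave and one-sided log-Lipschitz generators. These results decide a conjecture of Fan, Hu and Tang on $L\exp(\mu(\ln L)^p)$-integrability. Their threshold for $\mu$ is optimal for $\lambda\le1/2$ and is not optimal for $\lambda>1/2$, where we compute the true one. The threshold itself is allowed exactly when $\lambda=0$ or $\lambda>1$.

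\medskip
\noindent\emph{Keywords:} Backward stochastic differential equation; Super-linear growth; Optimal integrability; Non-existence; Comparison theorem.

\noindent\emph{MSC:} 60H10
\end{abstract}

\section{Introduction}

Throughout, $T>0$ is a finite horizon, $B=(B^1,\dots,B^d)$ is a standard Brownian motion on a complete probability space $(\Omega,\F,\PP)$, and $(\F_t)$ is its augmented filtration. A process is of class (D) if its values at the stopping times bounded by $T$ are uniformly integrable. We put $\ln^+x=\ln(x\vee1)$, ${\rm sgn}(x)=\one_{x>0}-\one_{x\le0}$ and $0^0=1$. The letters $c,C$ denote positive constants which may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$.

The equation under study, denoted by BSDE$(\xi,g)$, is
\begin{equation}
Y_t=\xi+\int_t^Tg(s,Y_s,Z_s)\dd s-\int_t^TZ_s\cdot\mathrm dB_s,\qquad t\in[0,T].
\end{equation}
Here $\xi$ is real and $\F_T$-measurable, and $g$ is progressively measurable and continuous in $(y,z)\in\R\times\R^d$. A solution is a progressively measurable pair $(Y,Z)$ satisfying the equation, with $Y$ continuous and $\int_0^T(|g(s,Y_s,Z_s)|+|Z_s|^2)\dd s<\infty$ a.s.

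Let $\beta\ge0$, $\gamma>0$, $\lambda\ge0$ and $\delta\in[0,1]$. When $\beta=0$ the value of $\delta$ is irrelevant, and we take $\delta=(\lambda+\frac12)\wedge1$. Set
\begin{gather*}
h(z)=\gamma|z|(\ln^+|z|)^\lambda,\qquad G(y,z)=\beta|y|(\ln^+|y|)^\delta+h(z),\\
p=\delta\vee(\lambda+\tfrac12)\vee(2\lambda),\qquad \psi_\mu(y)=y\exp\big(\mu(\ln(1+y))^p\big).
\end{gather*}
Conditions on $g$ are meant to hold $\mathrm d\PP\times\mathrm dt$-a.e., for all values of the other variables. Our growth assumptions are the following.
\begin{itemize}
\item[(EX1)] $|g(t,y,z)|\le f_t+\Pi(|y|)+C|z|^2$, where $\Pi$ is nondecreasing and $f\ge0$ is progressively measurable with $\int_0^Tf_t\dd t<\infty$ a.s.
\item[(EX2)] ${\rm sgn}(y)g(t,y,z)\le\alpha_t+G(y,z)$ for a progressively measurable $\alpha\ge0$.
\end{itemize}
Write $\zeta=|\xi|+\int_0^T\alpha_t\dd t$. We call a law $\nu$ on $\R_+$ \emph{solvable} if BSDE$(\xi,g)$ has a solution with $Y$ of class (D) whenever (EX1) and (EX2) hold and $\zeta$ has law $\nu$. A locally bounded Borel function $\Phi:\R_+\to\R_+$ is \emph{sufficient} if every law with $\int\Phi\dd\nu<\infty$ is solvable.

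For generators of linear growth, the classical theory treats data in $L^q$ with $q>1$; see \cite{PP,EPQ,BDHPS}. Hu and Tang \cite{HT} identified the scale $L\exp(\mu\sqrt{2\ln(1+L)})$, proved existence above a critical value of $\mu$, and gave a counterexample below it. Uniqueness was proved in \cite{BHT}, and the critical value was reached in \cite{FH}. For quadratic generators, exponential moments play the corresponding role \cite{BH06,BH08}.

For $\delta=1$ and $\lambda=1/2$, Bahlali et al.\ \cite{BE,BKKM} obtained existence in $L^q$ for a large $q$, and uniqueness under a local monotonicity condition with logarithmic constants.

The closest earlier work is that of Fan, Hu and Tang \cite{FHT}. For $\delta=(\lambda+\frac12)\wedge1$, they show that $\psi_\mu$ is sufficient when $\mu$ exceeds a constant $\mu^0$ given by an ODE, and also for $\mu=\mu^0$ when $\lambda=0$. For $\lambda>1/2$ their uniqueness result needs a convex or concave generator and $\mu>2\cdot3^{2\lambda-1}\mu^0$. After their main result, Theorem 7.1, they conjecture that the conditions for existence are essentially the weakest possible. Their growth bound differs from $G$ by a bounded function, which does not affect the moment conditions for existence. The journal version allows every $\delta\in[0,1]$, still with $\mu$ strictly above a threshold. The survey \cite{FHT2} develops the method systematically and, for this growth, assumes $\E\psi_\mu(\zeta)<\infty$ for all $\mu$.

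In this paper we construct, for all values of the parameters, a function $\Psi$ with the following properties.
\begin{enumerate}
\item $\Psi$ is sufficient, and no $\Phi=o(\Psi)$ is sufficient.
\item If $\lambda=0$ or $p<1$, a law $\nu$ is solvable if and only if $\int\Psi\dd\nu<\infty$. In every other case, no moment condition characterizes the solvable laws.
\item Uniqueness requires no further integrability, and convexity may be replaced by a one-sided log-Lipschitz condition.
\end{enumerate}
For instance, if $\beta=0$ and $\lambda=1/2$, then for large $y$,
\[
\Psi(y)\asymp y^{1+\mu^*}(\ln y)^{\mu^*/2},\qquad\text{where }\ \mu^*-\ln(1+\mu^*)=\gamma^2T/2,\quad\mu^*>0.
\]
In the setting of \cite{FHT}, the true threshold $\mu^*$ for $\psi_\mu$ equals $\mu^0$ when $\lambda\le1/2$. When $\lambda>1/2$ it is $\frac{\gamma^2}2\int_0^Te^{2\lambda\beta t}\dd t$, and the constant $\mu^0$ of \cite[Theorem 6.2]{FHT} is more than $2^{2\lambda-1}$ times as large. The function $\psi_{\mu^*}$ is sufficient if and only if $\lambda=0$ or $\lambda>1$.

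We use the localization and the $\theta$-technique of Briand and Hu \cite{BH06,BH08}, and the test function method of \cite{FH,FHT,FHT2}. The new step is to solve the test function inequality from both sides, up to a bounded factor, by a construction of WKB type. One side gives existence. The other gives a feedback control from which the counterexamples are built.

Section 2 explains the strategy, and Section 3 constructs $\Psi$. Section 4 treats $\Psi$-integrable data, and Section 5 treats less integrable data. Section 6 computes $\Psi$ in the setting of \cite{FHT}. Section 7 collects the results in one theorem.

\section{The strategy and two general propositions}

\subsection{Existence}

Put $\LL^z\varphi=\varphi_t-G(y,z)\varphi_y+\frac12|z|^2\varphi_{yy}$. A \emph{test function} is a continuous function $\varphi$ on $[0,T]\times\R_+$ with $\varphi\ge cy$ which, for $t>0$, is of class $C^{1,2}$ and satisfies $\varphi_y>0$ and $\LL^z\varphi\ge0$ for all $z$. The next statement is essentially \cite[Theorem 2.2]{FHT2}.

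\begin{pro}\label{p:ex}
Assume (EX1) and (EX2), and let $\varphi$ be a test function with $\E\varphi(T,\zeta)<\infty$. Then BSDE$(\xi,g)$ has a solution with $\varphi(t,|Y_t|)\le\E[\varphi(T,\zeta)|\F_t]$. In particular, $Y$ is of class (D).
\end{pro}

\begin{proof}
Let $Y^{n,k}$ be the minimal bounded solution of BSDE$(\xi^+\wedge n-\xi^-\wedge k,\ g^+\wedge n-g^-\wedge k)$. Its generator satisfies (EX2) with $\alpha\wedge(n\vee k)$. By the It\^o--Tanaka formula, $\varphi(t,|Y^{n,k}_t|+\int_0^t\alpha_s\wedge(n\vee k)\dd s)$ is a bounded submartingale, first for $t>0$ and then, by continuity, on $[0,T]$. So every $Y^{n,k}$ satisfies the stated bound. By \cite[Proposition 2.1]{FHT}, if (EX1) holds and all $|Y^{n,k}|$ are dominated by one continuous adapted process, then $\inf_k\sup_nY^{n,k}$ is the first component of a solution.
\end{proof}

We look for test functions in the variable $x=\ln y$. For a function $w(t,x)$ defined for $x\ge x_1\ge1$, with $w_x>0$, put
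\[
\varphi^w(t,y)=ye^{w(t,\ln y)},\qquad a[w]=w_x+\frac{w_{xx}}{1+w_x}.
\]
For $|z|=y\sigma$, differentiation gives
\begin{equation}\label{e:L}
\frac{\LL^z\varphi^w}{\varphi^w}=w_t-(1+w_x)\Big[\beta x^\delta+\gamma\sigma\big((x+\ln\sigma)^+\big)^\lambda-\tfrac12a[w]\sigma^2\Big].
\end{equation}
To optimize over $\sigma$, introduce the nonnegative nondecreasing function
\[
A(u)=\sup_{q>0}\big\{\gamma q\big((u+\ln q)^+\big)^\lambda-\tfrac12q^2\big\}.
\]
If $\lambda=0$, the maximizer is $q=\gamma$ and $A=\gamma^2/2$. If $\lambda>0$ and $u$ is large, any maximizer exceeds $1$. With $l=u+\ln q$, the first-order condition then gives
\[
q=\gamma l^\lambda(1+\lambda/l),\qquad A=\tfrac{\gamma^2}2l^{2\lambda}(1-\lambda^2/l^2).
\]
This determines $l$ as a smooth function of $u$, with $l=u+\lambda\ln u+O(1)$, $l'=1+O(1/u)$ and $l''=O(u^{-2})$. So the maximizer $q(u)$ is unique, and as $u\to\infty$,
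\begin{equation}\label{e:A}
\begin{gathered}
A=\frac{\gamma^2}2u^{2\lambda}\Big(1+\frac{2\lambda^2\ln u+O(1)}u\Big),\qquad q=\gamma u^\lambda\big(1+O(u^{-1/2})\big),\qquad\frac{uq'}q=O(1),\\
\frac{uA'}A=2\lambda+O(u^{-1/2}),\qquad\frac{u^2A''}A=2\lambda(2\lambda-1)+O(u^{-1/2}).
\end{gathered}
\end{equation}
For $a>0$, the supremum of $\gamma\sigma((x+\ln\sigma)^+)^\lambda-\frac12a\sigma^2$ is $K(x,a)=A(x-\ln a)/a$. When $x-\ln a$ is large, it is attained at $\Sigma(x,a)=q(x-\ln a)/a$, and $K_a=-\Sigma^2/2$. Define
\[
\HH[w]=(1+w_x)\big(K(x,a[w])+\beta x^\delta\big),\qquad H(x,r)=(1+r)\big(K(x,r)+\beta x^\delta\big).
\]
Let $w$ be continuous, and of class $C^{1,2}$ for $t>0$. Since $G$ is nondecreasing in $y\ge0$, \eqref{e:L} shows that
\begin{equation}\label{e:test}
w_x>0,\quad a[w]>0,\quad w_t\ge\HH[w]\quad\Longrightarrow\quad\varphi^w(t,y+e^{x_1})\text{ is a test function.}
\end{equation}

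We shall first solve $v_t=H(x,v_x)$ and then correct for the second derivative. By the mean value theorem, for some $\tilde a$ between $w_x$ and $a[w]$,
\begin{equation}\label{e:mv}
\HH[w]=H(x,w_x)-\tfrac12\Sigma(x,\tilde a)^2w_{xx}.
\end{equation}
The first-order condition for $\Sigma$ also gives
\begin{equation}\label{e:F}
-H_r(x,r)=F(x,\Sigma(x,r)),\qquad F(x,\sigma):=\tfrac12\sigma^2+\gamma\lambda\sigma(x+\ln\sigma)^{\lambda-1}-\beta x^\delta.
\end{equation}

\subsection{Non-existence}

Suppose that $g\ge G$, $\xi\ge0$, and $(Y,Z)$ is a solution with $Y^-$ of class (D). Then $Y$ is a local supermartingale, and by Fatou's lemma it is a nonnegative supermartingale. In particular $\E Y_t\le Y_0<\infty$. We shall contradict this by making $\E Y_t$ arbitrarily large.

Let $t_0\in(0,T)$, and let $\eta\ge0$ be bounded, $\F_T$-measurable and independent of $\F_{t_0}$. We say that $\eta$ \emph{forces the level $y$ at $t_0$} if, for every $E\in\F_{t_0}$, every nonnegative solution of a BSDE$(\xi,g)$ with $g\ge G$ and $\xi\ge\eta\one_E$ satisfies $Y_{t_0}\ge y$ on $E$.

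For $\theta>0$, the function $|u|(\ln^+|u|)^\theta$ is convex on $[e,\infty)$, and its tangent at a large point is negative on $(-\infty,e]$. For $\theta=0$ it is convex. Hence there is $l_0\ge1$ such that, for real $y_0,z_0\ge e^{l_0}$ and all $(y,z)$,
\begin{equation}\label{e:tan}
G(y,z)\ge G(y_0,z_0)+G_y(y_0,z_0)(y-y_0)+G_z(y_0,z_0)(z^1-z_0).
\end{equation}

Consider a process $U=e^X$ which satisfies, up to a stopping time $\tau\in[t_0,T]$,
\begin{equation}\label{e:U}
\mathrm dU_t=-G(U_t,U_t\sigma_t)\dd t+U_t\sigma_t\dd B^1_t,\qquad U_{t_0}=y_0.
\end{equation}
Assume that $X$ and $\sigma>0$ are bounded, that $X\wedge(X+\ln\sigma)\ge l_0$, and that $X,\sigma,\tau$ depend only on the increments of $B$ after $t_0$. Evaluate $G_y$ and $G_z$ at $(U,U\sigma)$. Let $\hat\PP$ have as density the stochastic exponential of $\int_{t_0}^\tau(G_z+\sigma)\dd B^1$. By Girsanov's theorem,
\begin{equation}\label{e:hat}
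\mathrm dX_t=F(X_t,\sigma_t)\dd t+\sigma_t\dd\hat B_t
\end{equation}
for a $\hat\PP$-Brownian motion $\hat B$. Finally put
\[
k_t=G_y+\sigma_tG_z-G/U_t=\beta\delta X_t^{\delta-1}+\gamma\lambda\sigma_t(X_t+\ln\sigma_t)^{\lambda-1}.
\]

\begin{pro}\label{p:force}
Suppose that $\int_{t_0}^\tau k_t\dd t\le M$ for a constant $M$. Let $\Lambda\in\F_\tau$ depend only on the increments of $B$ after $t_0$, with $\hat\PP(\Lambda^c)\le e^{-M}/2$. Then $U_\tau\one_\Lambda$ forces the level $y_0/2$ at $t_0$.
\end{pro}

\begin{proof}
We linearize as in the duality theory for convex generators \cite{EPQ}. Let $\mathrm d\Gamma=\Gamma(G_y\dd t+G_z\dd B^1)$ with $\Gamma_{t_0}=1$. Then $\Gamma_tU_t$ is $y_0\exp(\int_{t_0}^tk)$ times the density process of $\hat\PP$, so it is of class (D).

Let $Y$ and $E$ be as in the definition. By \eqref{e:tan}, $\Gamma(U-Y)$ is a local submartingale on $[t_0,\tau]$, and it is bounded above by $\Gamma U$. Moreover $Y_\tau\ge\E[\xi|\F_\tau]\ge U_\tau$ on $E\cap\Lambda$. Hence, on $E$,
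\[
y_0-Y_{t_0}\le\E[\Gamma_\tau U_\tau\one_{\Lambda^c}|\F_{t_0}]\le y_0e^M\hat\PP(\Lambda^c)\le y_0/2.\qedhere
\]
\end{proof}

\section{The critical test function}

From now on $x_1$ is a large constant, which we increase finitely many times. We use the notation
\[
m=x^{2\lambda-1},\qquad s=tm,
\]
and we put $\kappa=0$ if $\lambda\le1/2$ and $\kappa=1-\frac1{2\lambda}$ if $\lambda>1/2$.

\begin{pro}\label{p:v}
The method of characteristics defines a smooth solution of
\begin{equation}\label{e:HJ}
v_t=H(x,v_x),\qquad v(0,x)=-1/x
\end{equation}
on $[0,T]\times[x_1,\infty)$. The functions $r=v_x$ and $R=xr_x/r$ satisfy
\begin{equation}\label{e:r}
-2\le R\le2\lambda,\qquad r\asymp x^{-2}+\sqrt s+s+\beta\delta tx^{\delta-1}.
\end{equation}
If $\lambda>1/2$ and $\eps=1/(4\lambda)$, then for $s\ge1$,
\begin{equation}\label{e:fine}
\Big|\frac r{\lambda\gamma^2s}-1\Big|+|R-2\lambda+1|\le C(s^{-\eps}+t).
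\end{equation}
\end{pro}

\begin{proof}
\emph{Step 1: the characteristics.} For large $x_0$, solve
\begin{equation}\label{e:char}
\dot x=-H_r,\quad\dot r=H_x,\quad\dot v=H-rH_r,\qquad(x,r,v)(0)=(x_0,x_0^{-2},-x_0^{-1}).
\end{equation}
In the region where $x$ is large and $|\ln r|\le\sqrt x$, \eqref{e:A} and \eqref{e:F} give
\[
0\le xH_x\le CH,\qquad r|H_r|\le CH,\qquad -H_r\ge-\beta x.
\]
The value of $H$ is conserved and is at most $Cx_0^{2\lambda+2}$. So, while the solution is in this region, we have $x\ge x_0e^{-\beta T}$ and $x_0^{-2}\le r\le Cx_0^{2\lambda+1}$, and $\dot x$ is bounded. In particular $|\ln r|\le C\ln x$. The solution therefore exists, and stays in the region, on $[0,T]$.

\emph{Step 2: the characteristics do not cross.} Let $J=\partial x/\partial x_0$. As long as $J>0$, put $R=x(\partial r/\partial x_0)/(rJ)$, so that $R(0)=-2$. The linearization of \eqref{e:char} gives
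\[
xr\dot R=Q:=x^2H_{xx}+2xrRH_{xr}+r^2R^2H_{rr}-R(xH_x+rH_r).
\]
Let $D=x\partial_x+Rr\partial_r$, with $R$ held fixed. Then $Q=D^2H-(1+R)DH$. Split $H$ into the four terms
\[
H_1=A(x-\ln r)/r,\quad H_2=A(x-\ln r),\quad H_3=\beta x^\delta,\quad H_4=\beta x^\delta r.
\]
For $R\in[-2,2\lambda]$, \eqref{e:A} yields
\begin{align}
DH&=(2\lambda-R)H_1+2\lambda H_2+\delta H_3+(\delta+R)H_4+e_1,\label{e:DH}\\
Q&=(2\lambda-R)(2\lambda-1-2R)H_1+2\lambda(2\lambda-1-R)H_2\notag\\
&\qquad+\delta(\delta-1-R)H_3+(\delta-1)(\delta+R)H_4+e_2,\label{e:Q}
\end{align}
where $|e_1|+|e_2|\le Cx^{-1/2}(H_1+H_2)$, and $e_1=e_2=0$ if $\lambda=0$.

Let $R^+=\lambda\vee(2\lambda-\frac12)$. The four coefficients in \eqref{e:Q} are nonnegative at $R=-2$ and nonpositive at $R=R^+$. If $\lambda>0$, the first two are nonzero at both points, so they absorb $e_2$. Hence $R$ stays in $[-2,R^+]$.

Since $\dot J=-(H_{xr}+H_{rr}rR/x)J$, it follows that $J>0$ on $[0,T]$. So $x_0\mapsto x(t)$ is an increasing diffeomorphism between half-lines, and \eqref{e:char} defines a smooth solution of \eqref{e:HJ}, with $v_x=r$ and $xr_x/r=R$.

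\emph{Step 3: the size of $r$.} At fixed $x$ we have $r_t=DH/x$. If $\lambda>0$, then $2\lambda-R\ge\lambda\wedge\frac12$. So for all $\lambda\ge0$, \eqref{e:DH} gives
\[
c\lambda m(1+1/r)-Cr\le r_t-\beta\delta x^{\delta-1}\le Cm(1+1/r)+Cr.
\]
For $\lambda>0$, Gronwall's lemma applied to $r$ and to $r^2$ gives the lower bound in \eqref{e:r}. For $\lambda=0$ it gives $r\ge c(x^{-2}+\beta\delta tx^{\delta-1})$. In that case, along a characteristic, $r$ is nondecreasing and $\dot x\ge\gamma^2/(2r^2)-\beta x$. Thus $x\ge ct/r^2$, that is, $r\ge c\sqrt s\ge cs$.

The lower bound implies $m/r\le C\sqrt{m/t}$. The upper bound now follows from Gronwall's lemma.

\emph{Step 4: the case $\lambda>1/2$.} Here $x^{-1/2}\le C(1+s)^{-\eps}$ and $\eps<1/2$. By \eqref{e:DH},
\[
r_t=\lambda\gamma^2m\big(1+O(x^{-1/2})\big)+O(m/r+1+r).
\]
For $s\ge1$, integration in $t$ gives $r=\lambda\gamma^2s+O(sx^{-1/2}+\sqrt s+ts)$. This bounds the first term in \eqref{e:fine}.

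For the second term, follow $N=r(R-2\lambda+1)$ along the characteristic which reaches $(t,x)$. We have $x\dot N=xH_x(R-2\lambda+1)+Q$. In this sum the main terms in $H_2$ cancel, so
\[
x|\dot N|\le C(H_1+x^{-1/2}H_2+H_3+H_4),\qquad x\dot r\ge cH_2.
\]
While $r\le1$ we have $|N|\le C$. Once $r\ge1$, \eqref{e:r} gives $r\asymp s$, and therefore
\[
|\mathrm dN/\mathrm dr|\le C(1/r+x^{-1/2}+r/m)\le C(r^{-\eps}+t).
\]
Hence $|N|\le C(1+r^{1-\eps}+tr)$, and \eqref{e:fine} follows.
\end{proof}

We now define the \emph{critical function}:
\begin{equation}\label{e:Psi}
\Psi(y)=y\,e^{v(T,\ln y)}(\ln y)^{-\kappa(2\lambda-1)}\quad\text{for }y\ge e^{x_1},\qquad\Psi(y)=\Psi(e^{x_1})\quad\text{for }y<e^{x_1}.
\end{equation}

Some consequences of Proposition \ref{p:v} will be used repeatedly. With $\sigma_*(t,x)=\Sigma(x,r(t,x))$,
\begin{equation}\label{e:sig}
\begin{gathered}
ctx^{p-1}\le r\le C(x^{-2}+\sqrt t\,x^{p-1}),\qquad\sigma_*\asymp x^\lambda/r\le C\min\{\sqrt{x/t},\ x^{1-\lambda}/t\},\\
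|\ln\sigma_*|\le C\ln x,\qquad|\partial_x\ln\sigma_*|\le C/x.
\end{gathered}
\end{equation}
For $\lambda>1/2$, let $b(s)=\int_0^su^{-1/2}(1+u)^{-1/2-\eps}\dd u$, which is bounded. Using \eqref{e:r} for $s\le1$, and \eqref{e:fine} with $t/s=1/m$ for $s\ge1$, we get
\begin{equation}\label{e:b}
\Big|\frac{\gamma^2}{2r}-\frac1{2\lambda(1+s)}\Big|+\Big|\frac{\gamma^2R}{2r}-\frac\kappa{1+s}\Big|+\frac{x^{-1/2}}r\le C\Big(b'(s)+\frac1m\Big).
\end{equation}

\begin{pro}\label{p:w}
There are continuous functions $w^\pm$ on $[0,T]\times[x_1,\infty)$, smooth for $t>0$, such that
\[
w^\pm=v-\kappa\ln(1+s)+O(1),\qquad a[w^\pm]\asymp w^\pm_x\asymp r,\qquad\pm\big(w^\pm_t-\HH[w^\pm]\big)\ge0.
\]
For $t\ge T/2$ we also have $|w^+_t-v_t|\le C$, $|w^+_x-r|\le C/x$ and $|w^+_{xx}|\le Cr/x$.
\end{pro}

\begin{proof}
Let $\lambda\le1/2$. Since $v_{xx}=Rr/x$, we have $a[v]=r(1+O(1/x))$. Then \eqref{e:mv} gives $|v_t-\HH[v]|\le Cm/r\le Ct^{-1/2}$. So $w^\pm=v\pm M\sqrt t$ works for large $M$.

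Let $\lambda>1/2$, and put $w=v+f(s)$ with $f(s)=-\kappa\ln(1+s)\pm Mb(s)$. Only the constants marked with $M$ depend on $M$, provided that $x_1$ is chosen large after $M$. We have $|sf'|+|s^2f''|\le C_M(\sqrt s\wedge1)$. Hence $w_x$ and $a[w]$ are both $r(1+O_M(1/x))$, and $w_{xx}=(R+O_M(1/x))r/x$. By \eqref{e:mv} and \eqref{e:F}, for some $\tilde r$ between $r$ and $w_x$,
\[
w_t-\HH[w]=mf'(s)+F(x,\Sigma(x,\tilde r))\frac{(2\lambda-1)sf'(s)}x+\frac{\gamma^2m}{2r}\big(R+O(x^{-1/2})\big).
\]
The term $-\beta x^\delta$ of $F$ contributes $O_M(1)$. The other two terms of $F$ contribute $\theta mf'(s)$, where
\[
0\le\theta\le Cs\Big(\frac1{r^2}+\frac1{xr}\Big)\le C(1+s)^{-\eps}.
\]
In particular $\theta/(1+s)\le Cb'(s)$. By \eqref{e:b}, the two terms $\kappa m/(1+s)$ cancel, and
\[
w_t-\HH[w]=mb'(s)\big(\pm(1+\theta)M+O(1)\big)+O_M(1).
\]
Choose $M$ large, and then put $w^\pm=w\pm M't$ with $M'$ large. The bounds for $t\ge T/2$ follow from these formulas, since $mf'(s)=sf'(s)/t$.
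\end{proof}

By \eqref{e:test}, $\varphi(t,y)=\varphi^{w^+}(t,y+e^{x_1})$ is a test function. Since $w^+_x\asymp r$, the bounds \eqref{e:sig} give
\begin{equation}\label{e:phi}
\varphi(T,y)\asymp\Psi(y)\asymp\Psi(y+1),\qquad c\,\psi_{ct}(y)\le\varphi(t,y)\le C\psi_{C\sqrt t}(y)+C.
\end{equation}

\section{The case of $\Psi$-integrable terminal conditions}

We use four conditions for uniqueness. The first three are those of \cite{FHT}, and the last is in the spirit of \cite{BE,BKKM}.
\begin{itemize}
\item[(UN1)] $g(t,y_1,z)-g(t,y_2,z)\le\rho(y_1-y_2)$ for $y_1>y_2$. Here $\rho$ is continuous, increasing and concave, vanishes exactly at $0$, and $\int_{0^+}\mathrm du/\rho(u)=\infty$.
\item[(UN2)] $g$ is uniformly continuous in $z$, uniformly in $(\omega,t,y)$.
\item[(UN3)] $g$ is convex in $(y,z)$, or $g$ is concave in $(y,z)$.
\item[(UN4)] For $y_1>y_2$, with $l=\ln(e+\alpha_t+|y_1|+|y_2|+|z_1|+|z_2|)$,
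\[
g(t,y_1,z_1)-g(t,y_2,z_2)\le C\big(l^\delta(y_1-y_2)+l^\lambda|z_1-z_2|\big).
\]
\end{itemize}
Call a solution \emph{admissible} if $(\psi_{\mu t}(|Y_t|))_{t\in[0,T]}$ is of class (D) for some $\mu>0$. This class contains the uniqueness classes of \cite[Theorem 7.1]{FHT}.

\begin{thm}\label{t:ex}
Assume (EX1), (EX2) and $\E\Psi(\zeta)<\infty$. Then BSDE$(\xi,g)$ has an admissible solution satisfying
\[
\psi_{ct}(|Y_t|)\le C\,\E[\Psi(\zeta)|\F_t],\qquad t\in[0,T].
\]
If $g$ satisfies (UN1) and (UN2), or (UN3), or (UN4), this is the only admissible solution.
\end{thm}

\begin{proof}
Existence and the estimate follow from Proposition \ref{p:ex} and \eqref{e:phi}.

Under (UN1) and (UN2), \cite[Proposition 2.5]{FHT} gives uniqueness among solutions for which $|Y_t|\exp(\mu_t\sqrt{2\ln(1+|Y_t|)})$ is of class (D), where $\mu_t$ is any continuous strictly increasing function with $\mu_0=0$. Since $p\ge1/2$, this covers any two admissible solutions. Under (UN3) or (UN4), we apply the next proposition.
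\end{proof}

Let $\I$ be the set of random variables $\eta\ge0$ with $\E\psi_\mu(\eta)<\infty$ for some $\mu>0$. Equivalently, $\PP(\eta>y)\le C/\psi_\mu(y)$ for some $\mu>0$. For every $N$ we have $\psi_{\mu/2}(Ny)\le C_N\psi_\mu(y)$, so $\I$ is a convex cone.

\begin{pro}\label{p:comp}
Let $(Y,Z)$ and $(Y',Z')$ be admissible solutions of BSDE$(\xi,g)$ and BSDE$(\xi',g')$. Suppose that both generators satisfy (EX2) with $\int_0^T\alpha_t\dd t\in\I$, and that $g$ satisfies (UN3) or (UN4). If $\xi\le\xi'$ and $g(t,Y'_t,Z'_t)\le g'(t,Y'_t,Z'_t)$, then $Y\le Y'$.
\end{pro}

\begin{proof}
Fix $t_0\in(0,T)$. Stopping at first passage times shows that $\bar Y=\sup_{[t_0,T]}(|Y|+|Y'|)\in\I$.

\emph{Step 1: an estimate for $Z'$.} For $N\ge1$, let $\tau$ be the first time after $t_0$ at which $|Y'_t|+\int_0^t\alpha\ge N$, or $T$ if there is none. We have $2Nh(z)\le CN(1+|z|^{4/3})\le\frac12|z|^2+CN^3$. So It\^o's formula for $|Y'|^2$ and (EX2) give
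\[
\E\Big[\int_{\tau'}^\tau|Z'_t|^2\dd t\,\Big|\,\F_{\tau'}\Big]\le CN^3
\]
for all stopping times $\tau'\in[t_0,\tau]$. By the energy inequality \cite{Ka}, the $j$-th moment of $\int_{t_0}^\tau|Z'|^2$ is at most $j!(CN^3)^j$. Hence
\[
\PP\Big(\int_{t_0}^T|Z'|^2>N^4\Big)\le\PP\Big(\bar Y+\int_0^T\alpha\ge N\Big)+2e^{-cN}.
\]
By H\"older's inequality, $\int_{t_0}^T|Z'_t|^{1/2}\dd t\in\I$.

\emph{Step 2: the rescaled difference.} For $\theta\in(0,1)$, let $(1-\theta)(U,V)$ be
\[
(Y-\theta Y',Z-\theta Z'),\qquad(\theta Y-Y',\theta Z-Z')\qquad\text{or}\qquad(Y-Y',Z-Z'),
\]
according as $g$ is convex, is concave, or satisfies (UN4). In the first two cases, the driver of $U$ is at most $g(t,U,V)$ and $-g(t,-U,-V)$ respectively. On $\{U>0\}$, both are at most $\alpha_t+G(U,V)$.

In the third case, $|Y|\le|Y'|+|U|$ and $|Z|\le|Z'|+|V|$. For $j\in\{\delta,\lambda\}$, $u\ge0$ and $u'\ge e$, we have
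\[
u(\ln u')^j\le C\big(u(\ln^+u)^j+\sqrt{u'}\big),
\]
as one sees by separating $u'\le u^4$ from $u'>u^4$. We apply this to both terms of (UN4). Thus in all three cases the driver of $U$ is bounded above on $\{U>0\}$ by
\[
\tilde\alpha_t+\tilde G(U_t,V_t),\qquad\tilde\alpha_t=C(1+\alpha_t+|Y'_t|+|Z'_t|^{1/2}),
\]
where $\tilde G$ is $G$ with larger values of $\beta$ and $\gamma$. Neither $\tilde\alpha$ nor $\tilde G$ depends on $\theta$.

\emph{Step 3: short time intervals.} The variable $\Xi=\bar Y+\int_{t_0}^T\tilde\alpha$ belongs to $\I$. So there is $\mu>0$ with $\E\psi_\mu(N\Xi)<\infty$ for all $N$. Let $\tilde\varphi$ be the test function of Section 3 for $\tilde G$. By \eqref{e:phi}, there is $\Delta>0$ such that $\tilde\varphi(t,\cdot)\le C\psi_\mu+C$ for $t\le\Delta$.

Suppose that $Y_{t_2}\le Y'_{t_2}$ for some $t_2>t_0$, and let $t_1=t_0\vee(t_2-\Delta)$. Then $U_{t_2}\le\bar Y$. By the It\^o--Tanaka formula, $\tilde\varphi(t-t_1,U_t^++\int_{t_1}^t\tilde\alpha)$ is a local submartingale on $(t_1,t_2]$. It is dominated by the integrable variable $C\psi_\mu(\Xi/(1-\theta))+C$. Hence
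\[
U_t^+\le C\,\E[\psi_\mu(\Xi)|\F_t]+C,\qquad t\in(t_1,t_2].
\]
Multiply by $1-\theta$ and let $\theta\to1$. This gives $Y\le Y'$ on $[t_1,t_2]$. Starting from $t_2=T$, we reach $t_0$ in finitely many steps. Finally let $t_0\to0$.
\end{proof}

\begin{ex}
For $\lambda>0$, the generator $g(y,z)=-y^3+h(z)\sin((\ln^+|z|-1)^+)$ satisfies (EX1), (EX2) and (UN4), but neither (UN2) nor (UN3).
\end{ex}

\begin{ex}
For $\lambda=1/2$ and $\delta=1$, Theorem 7.1(iii) in the preprint version of \cite{FHT} also asserts uniqueness when $g=g_1+g_2$, with $g_1$ satisfying (UN1) and (UN2) and $g_2$ satisfying (UN3). We have omitted this case because uniqueness can fail in it.

Take $d=1$, $\beta>0$, $g_2(y)=\beta|y|\ln^+|y|$ and $f(x)=\ln(1+e^x)$. Write $\tau=T-t$, and evaluate $f,f',f''$ at $B_t$. Put
\begin{gather*}
Y'_t=Z'_t=e^{B_t},\qquad Y_t=Y'_t+\tau^4f,\qquad Z_t=Z'_t+\tau^4f',\\
M_t=g_2(Y_t)-g_2(Y'_t)+c_0\tau^2\sqrt{f'}-4\tau^3f+\tfrac12\tau^4f''.
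\end{gather*}
We have $g_2(Y_t)-g_2(Y'_t)\ge\beta B_t^+\tau^4f$, so $M_t\ge0$ when $\beta\tau B_t\ge4$. Otherwise $\tau f/\sqrt{f'}\le2\tau(1+B_t^+)\le2(T+4/\beta)$. Hence $M\ge0$ if $c_0=8(T+4/\beta)$. For $t<T$ define
\[
g_1(t,y,z)=-\tfrac12Y'_t-g_2(Y'_t)+c_0\sqrt{|z-Z'_t|}-M_t\Big(\frac{(y-Y'_t)^+}{\tau^4f}\wedge1\Big).
\]
This function is nonincreasing in $y$ and uniformly H\"older continuous in $z$. The sum $g=g_1+g_2$ satisfies (EX1) and (EX2) with $\alpha_t=Ce^{2|B_t|}$. By It\^o's formula, both $(Y,Z)$ and $(Y',Z')$ solve BSDE$(e^{B_T},g)$. The suprema of all these processes have moments of every order.
\end{ex}

\section{The case of less integrable terminal conditions}

Call an $\F_T$-measurable variable $\xi\ge0$ \emph{bad} if, for every generator $g\ge G$, BSDE$(\xi,g)$ has no solution with $Y^-$ of class (D). The generator $G$ satisfies (EX1) and (EX2) with $\alpha=0$, so the law of a bad variable is not solvable.

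\subsection{Optimality of $\Psi$}

\begin{thm}\label{t:opt}
Let $\Phi\ge0$ be a locally bounded Borel function with $\Phi=o(\Psi)$ at infinity. Then there is a bad $\xi$ with $\E\Phi(\xi)<\infty$.
\end{thm}

\begin{proof}
Let $y_0>e^{x_1}$. Since $w^-(0,\cdot)$ is bounded, we can choose $t_0>0$ with $\varphi^{w^-}(t_0,y_0)\le Cy_0$. Solve \eqref{e:U} with the smooth feedback $\sigma=\Sigma(x,a[w^-])\asymp\sigma_*$. Stop at the time $\tau$ at which $X$ leaves $(x_1,N)$, or at $T$.

By \eqref{e:sig}, $k_t\le C_{t_0}$ and $F(X_t,\sigma_t)\le C_{t_0}X_t$, uniformly in $N$. By \eqref{e:hat} and Gronwall's lemma, the $\hat\PP$-mean of $X_\tau$ is bounded in $N$. So $\hat\PP(X_\tau=N)\to0$. For large $N$, Proposition \ref{p:force} shows that $\eta=U_\tau\one_{X_\tau<N}$ forces the level $y_0/2$ at $t_0$.

By \eqref{e:L} and Proposition \ref{p:w}, $\varphi^{w^-}(t,U_t)$ is a supermartingale up to $\tau$. Either $\eta\le e^{x_1}$, or $\tau=T$ and $\eta=U_T$. Therefore
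\[
\E\Psi(\eta)\le C+C\,\E\varphi^{w^-}(\tau,U_\tau)\le Cy_0,
\]
with $C$ independent of $y_0$. Since $\Phi=o(\Psi)$, it follows that $\E\Phi(\eta)=o(y_0)$ as $y_0\to\infty$.

We can thus choose $y_n\ge n^3$ and $\eta_n$ such that $\eta_n$ forces the level $y_n/2$ at some $t_n>0$, and $\E\Phi(\eta_n)\le y_n/n^3$. Take $E_n\in\F_{t_n}$ with $\PP(E_n)=n/y_n$. Almost surely only finitely many $E_n$ occur. Put $\xi=\max_n\eta_n\one_{E_n}$. By independence, $\E\Phi(\xi)\le\Phi(0)+\sum n^{-2}$. A nonnegative solution would satisfy $Y_0\ge\E Y_{t_n}\ge n/2$ for every $n$, which is impossible.
\end{proof}

\subsection{The case $\lambda=0$ or $p<1$}

\begin{thm}\label{t:law}
Assume that $\lambda=0$ or $p<1$. Then every law $\nu$ on $\R_+$ with $\int\Psi\dd\nu=\infty$ is the law of a bad variable.
\end{thm}

In this case $\lambda<1/2$ and $r\le C$. So $\Psi=\varphi^v(T,\cdot)$ at infinity, and $\Psi(ey)\le C\Psi(y)$. To prescribe the law, we need to steer $U$ to a given size at time $T$.

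\begin{lem}\label{l:steer}
Assume that $\lambda=0$ or $p<1$. There are a constant $C_0$ and numbers $y_n\to\infty$ with the following property. For every large integer $n$, and every $t_0>0$ small enough depending on $n$, there is an event $\Lambda_n$ such that $e^n\one_{\Lambda_n}$ forces the level $y_n$ at $t_0$, and $\PP(\Lambda_n)\le C_0y_n/\Psi(e^n)$.
\end{lem}

\begin{proof}
Let $L$ be a large constant, fixed in Step 2. Let $(\bar x,\bar r)$ be the characteristic with $\bar x(T)=n-L$. Its starting point $x_0$ tends to infinity with $n$, and we assume $x_0\ge L$. Put
\[
\bar\sigma(t)=\sigma_*(t,\bar x(t)),\qquad\ell(t)=x_0+\int_0^t\bar\sigma^2,\qquad\varpi(t)=\ell(t)\wedge\big(\ell(T)-\ell(t)+L\big)\ge L.
\]
By \eqref{e:F}, $\dot{\bar x}=F(\bar x,\bar\sigma)$. Since $\bar\sigma\ge c$, this lies between $\frac12\bar\sigma^2-\beta\bar x$ and $\bar\sigma^2$. Hence $\bar x\asymp\ell$.

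\emph{Step 1: a tube around the characteristic.} Let $\iota=1-p$ if $p<1$, and $\iota=1/2$ otherwise. We claim that
\begin{equation}\label{e:rbar}
\bar r\le C_L\varpi^{-\iota}.
\end{equation}
If $p<1$, this follows from \eqref{e:sig}. Otherwise $\lambda=0$, $\delta=1$ and $\beta>0$. Then $\bar\sigma=\gamma/\bar r$ and $\dot{\bar r}\ge\beta$, so $\ell(T)-\ell(t)\le\gamma^2/(\beta\bar r(t))$. Hence $\bar r\varpi\le C_L$, which proves the claim.

Define $W>0$ by $W^2=\varpi^{1+\iota/2}$. Then $W\le L^{-1/4}\varpi$. Taking $\ell$ as the variable of integration,
\[
I:=\int_0^T\frac{\bar\sigma^2}{W^2}\dd t\le2\int_L^\infty u^{-1-\iota/2}\dd u=\frac4\iota L^{-\iota/2}.
\]
Solve \eqref{e:U} from $X_{t_0}=\bar x(t_0)$ with the feedback
\[
\sigma=\bar\sigma(1-2\Delta/\varpi),\qquad\Delta=X-\bar x.
\]
Stop at the first time $\tau$ at which $|\Delta|=W$, or at $T$. For large $L$, both $\sigma/\bar\sigma$ and $X/\bar x$ stay in $[\frac12,\frac32]$. Let $\Lambda_n=\{|\Delta_\tau|<W(\tau)\}$. On this event, $\tau=T$ and $n-2L\le X_T\le n$.

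\emph{Step 2: under $\hat\PP$, the process rarely leaves the tube.} Since $\lambda<1$, we have $F_x\le0$ and $F_\sigma\ge\sigma$. Hence
\[
\Delta\big(F(X,\sigma)-F(\bar x,\bar\sigma)\big)\le-\bar\sigma^2\Delta^2/\varpi.
\]
Also $(\ln W^2)'\ge-2\bar\sigma^2/\varpi$ a.e. By \eqref{e:hat}, the $\hat\PP$-drift of $\Delta^2/W^2$ is therefore at most $\sigma^2/W^2$. This gives $\hat\PP(\Lambda_n^c)\le3I$.

By \eqref{e:sig}, $k_t\le Ct^{-1/2}$, with $C$ independent of $L$, $n$ and $t_0$. So we can fix $L$ such that Proposition \ref{p:force} applies. For small $t_0$, it shows that $e^n\one_{\Lambda_n}$ forces the level $y_n=e^{x_0}/4$.

\emph{Step 3: under $\PP$, the event $\Lambda_n$ is rare.} By \eqref{e:L}, \eqref{e:HJ} and the tangent inequality \eqref{e:tan} at $z_0=U\sigma_*$,
\[
\frac{\LL^{U\sigma}\varphi^v}{\varphi^v}\le\tfrac12(1+r)r(\sigma-\sigma_*)^2+\tfrac12\sigma^2v_{xx}\qquad\text{at }(t,X_t).
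\]
In the tube, \eqref{e:r} and \eqref{e:sig} give $r\asymp\bar r$, $\sigma_*\asymp\bar\sigma$ and $|\sigma-\sigma_*|\le C\bar\sigma W/\varpi$. By \eqref{e:rbar}, the first term is at most $C\bar\sigma^2/W^2$. The second is at most $Cm/r\le Ct^{-1/2}$. The integrals of both bounds are bounded uniformly in $n$. So for small $t_0$, It\^o's formula gives
\[
c\,\Psi(e^n)\PP(\Lambda_n)\le\E\varphi^v(\tau,U_\tau)\le C\varphi^v(t_0,e^{\bar x(t_0)})\le Ce^{x_0}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:law}]
Let $\nu_n=\nu([e^n,e^{n+1}))$, so that $\sum\nu_n\Psi(e^n)=\infty$. Choose disjoint finite sets $I_1,I_2,\dots$ of large integers such that $y_n\ge j$ on $I_j$ and $\sum_{I_j}\nu_n\Psi(e^n)\ge C_0j$. Then choose numbers
\[
0\le\pi_n\le\frac{\nu_n\Psi(e^n)}{C_0y_n}\qquad\text{with}\qquad\sum_{I_j}\pi_ny_n=j.
\]
In particular $\sum_{I_j}\pi_n\le1$. Apply Lemma \ref{l:steer} to all $n\in I_j$ with one time $t_j>0$. Take disjoint events $E_n\in\F_{t_j}$, $n\in I_j$, with $\PP(E_n)=\pi_n$. By independence, $\PP(\Lambda_n\cap E_n)\le\nu_n$.

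Let $\xi_0$ be the supremum of $e^n\one_{\Lambda_n\cap E_n}$ over $n\in\bigcup_jI_j$. It satisfies $\PP(\xi_0>y)\le\nu((y,\infty))$ for all $y\ge0$. It takes countably many values and $\F_T$ is atomless, so $\xi_0$ is its own quantile function evaluated at some uniform $\F_T$-measurable variable. Evaluating the quantile function of $\nu$ at the same variable gives $\xi\ge\xi_0$ with law $\nu$. A nonnegative solution would satisfy $Y_0\ge\E Y_{t_j}\ge\sum_{I_j}\pi_ny_n=j$ for every $j$, which is impossible.
\end{proof}

\subsection{The case $\lambda>0$ and $p\ge1$}

In the remaining case, $\Psi$ can be lowered along a sparse sequence.

\begin{thm}\label{t:hole}
Assume that $\lambda>0$ and $p\ge1$. For every sufficient function $\Phi$, there are a sufficient function $\tilde\Phi$ and a law $\nu$ with $\int\tilde\Phi\dd\nu<\infty$ and $\int\Phi\dd\nu=\infty$.
\end{thm}

\begin{proof}
\emph{Step 1: a local perturbation of $w^+$.} For $t\ge T/2$, \eqref{e:sig} gives $r\asymp x^{p-1}$. It also shows that the speed $V=F(x,\sigma_*)$ of the characteristics satisfies $|V|\le Cx$ and $|V_x|\le C$. For a large real $n$, let $\bar x$ be the characteristic with $\bar x(T)=n$. Then $\bar x\asymp n$ on $[T/2,T]$. Put
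\[
r_n=n^{p-1}\ge1,\qquad\sigma_n=n^\lambda/r_n\le\sqrt n,\qquad u=\frac{x-\bar x(t)}{\sigma_n},\qquad\tau=T-t+n^{-\lambda/2}.
\]
Fix a smooth cut-off function $\chi(t,u)$, supported in $\{t>T/2,\ |u|<1\}$ and equal to $1$ on $\mathcal O=\{t\ge3T/4,\ |u|\le1/2\}$. For constants $M,\theta>0$ to be chosen, let
\[
\phi=-\theta\ln\tau-\frac{u^2}{M\tau},\qquad D(t,u)=\chi\ln(1+e^\phi),\qquad w=w^+-D.
\]
Below, $D_t$ is the derivative at fixed $u$, and we work on the support of $\chi$.

We have $|D_u|\le C_Mn^{\lambda/2}$ and $|D_{uu}|\le C_Mn^\lambda$. So the first two $x$-derivatives of $D$ are $o(r_n)$ and $o(r_n^2)$. For large $n$ it follows that $w_x\asymp a[w]\asymp r_n$. At arguments of this size, $\Sigma\asymp\sigma_n$, and \eqref{e:F} gives
\[
|H_{rr}|\le C(\sigma_n+n^{\lambda-1})\sigma_n/r_n\le C\sigma_n^2.
\]
Also $\sigma_n^2|w^+_{xx}|\le Cn^{2\lambda-p}\le C$ and $|V-\dot{\bar x}|\le C\sigma_n$. Expand $H(x,w_x)$ to second order about $r$, and use \eqref{e:mv} and the last bounds of Proposition \ref{p:w}. This gives
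\[
w_t-\HH[w]\ge-D_t-\mathfrak aD_{uu}-C_1D_u^2-C_1,
\]
where $\mathfrak a=\Sigma(x,\tilde a)^2/(2\sigma_n^2)\in[c_1,C_1]$. The constants $c_1,C_1$ do not depend on $M,\theta,n$, once $n$ is large.

On $\mathcal O$, put $P=e^\phi/(1+e^\phi)$. Then $D_u^2\le P\phi_u^2$ and $D_{uu}\le P(\phi_{uu}+\phi_u^2)$. Hence
\[
-D_t-\mathfrak aD_{uu}-C_1D_u^2\ge P\Big[\frac{2c_1/M-\theta}\tau+\frac{u^2}{M\tau^2}\Big(1-\frac{8C_1}M\Big)\Big].
\]
The right side vanishes for $M=8C_1$ and $\theta=2c_1/M$. Outside $\mathcal O$ we have $\tau\ge T/4$ or $|u|\ge1/2$, so $D_t$, $D_u$ and $D_{uu}$ are bounded uniformly in $n$. Thus $w_t-\HH[w]\ge-C_2$ everywhere, with $C_2$ independent of $n$. At $(t,x)=(T,n)$ we have $D\ge\frac12\theta\lambda\ln n$.

\emph{Step 2: the law.} By Theorem \ref{t:opt}, there are $n_j\to\infty$ with $\Phi(e^{n_j})\ge c\Psi(e^{n_j})$. After passing to a subsequence, $n_j\ge2^j$ and the corresponding perturbations $D_j$ have disjoint supports. By \eqref{e:test}, $w=w^+-\sum_jD_j+C_2t$ defines a test function. Its value $\tilde\Phi$ at time $T$ is sufficient by Proposition \ref{p:ex}. Since $w_x\le Cx^{p-1}$, the shift by $e^{x_1}$ costs only a constant factor, and
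\[
\tilde\Phi(e^{n_j})\le Cn_j^{-\theta\lambda/2}\Psi(e^{n_j}).
\]
Take for $\nu$ the law with masses proportional to $1/\Psi(e^{n_j})$ at the points $e^{n_j}$.
\end{proof}

\section{The form of $\Psi$ in the case $\delta=(\lambda+1/2)\wedge1$}

\begin{thm}\label{t:form}
Let $\delta=(\lambda+\frac12)\wedge1$, and let $x=\ln y\to\infty$.
\begin{itemize}
\item[(i)] Let $\lambda<1/2$. Put $\iota=\frac12-\lambda$, and let $J$ be the largest integer with $J\iota<1$. Then
\[
\Psi(y)\asymp y\exp\Big(\sum_{k=1}^J\mu_k(T)x^{1-k\iota}\Big).
\]
The functions $\mu_k$ vanish at $0$, $\mu_1$ is positive for $t>0$, and they are determined by matching powers of $\epsilon$ in
\begin{equation}\label{e:mu}
\sum_{k=1}^J\mu_k'\epsilon^{k-1}=(1+\epsilon S)\Big(\frac{\gamma^2}{2S}+\beta\Big)+O(\epsilon^J),\qquad S=\sum_{k=1}^J(1-k\iota)\mu_k\epsilon^{k-1}.
\end{equation}
In particular $\mu_1'=\gamma^2/((2\lambda+1)\mu_1)+\beta$. If $\lambda=0$, then $J=1$. If $\lambda>0$, then $J\ge2$ and $\mu_2(T)>0$.
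\item[(ii)] Let $\lambda=1/2$. Then $\Psi(y)\asymp y^{1+\mu_1(T)}(\ln y)^{\mu_2(T)}$, where $\mu_1,\mu_2$ vanish at $0$, are positive for $t>0$, and satisfy
\[
\mu_1'=(1+\mu_1)\Big(\frac{\gamma^2}{2\mu_1}+\beta\Big),\qquad\mu_2'=\frac{\gamma^2}4\Big(1+\frac1{\mu_1}\Big).
\]
\item[(iii)] Let $\lambda>1/2$, and put $T_j=\int_0^Te^{j\beta t}\dd t$. Then
\[
\ln\frac{\Psi(y)}y=\frac{\gamma^2}2T_{2\lambda}x^{2\lambda}+\Big(\gamma^2\lambda(1-\lambda)T_{2\lambda-1}x^{2\lambda-1}+\kappa e^{\beta T}x\Big)\ln x+O(x^{2\lambda-1}+x).
\]
\end{itemize}
\end{thm}

The first two cases rest on a comparison argument.

\begin{lem}\label{l:cmp}
Let $x_2\ge x_1$, and let $u$ be continuous on $[0,T]\times[x_2,\infty)$ with $u(0,\cdot)=0$. Suppose that for $t>0$ it is of class $C^1$, with $u_x>0$ and $|u_t-H(x,u_x)|\le Mt^{-3/4}$. Then $v-u$ is bounded.
\end{lem}

\begin{proof}
Let $f=\pm(v-u)-8Mt^{1/4}$, and maximize $f$ over $\{0\le t\le T,\ x_2\le x\le Ne^{-\beta t}\}$. At a maximum with $t>0$ and $x>x_2$, we would have $f_x\ge0$ and $f_t-\beta xf_x\ge0$. But $r\mapsto H(x,r)-\beta xr$ is nonincreasing on $(0,\infty)$, so $f_x\ge0$ implies $f_t-\beta xf_x\le-Mt^{-3/4}<0$. The maximum is therefore attained at $t=0$ or at $x=x_2$, where $f$ is bounded independently of $N$.
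\end{proof}

\begin{proof}[Proof of Theorem \ref{t:form}]
(i) We have $\mu_1\asymp\sqrt t$. For $k\ge2$, \eqref{e:mu} is the linear equation
\[
\mu_k'=-\frac{\gamma^2(1-k\iota)}{2p^2\mu_1^2}\mu_k+f_k(\mu_1,\dots,\mu_{k-1}).
\]
If $\mu_j=O(\sqrt t)$ for $j<k$, then $f_k=O(t^{-1/2})$. The coefficient of $\mu_k$ is negative, so there is exactly one solution vanishing at $0$, and it is $O(\sqrt t)$. Moreover $f_2=\gamma^2/2+\beta p\mu_1>0$, so $\mu_2(T)>0$. For small $\epsilon$ it follows that $S\asymp\sqrt t$, and that the remainder in \eqref{e:mu} is $O(\epsilon^Jt^{-1/2})$ uniformly in $t$.

Take $u=\sum\mu_k(t)x^{1-k\iota}$ and $\epsilon=x^{-\iota}$. Then $u_x=\epsilon S$, $x^{2\lambda}=x\epsilon^2$ and $x\epsilon^{J+1}\le1$. So \eqref{e:mu} gives
\[
u_t=(1+u_x)\Big(\frac{\gamma^2x^{2\lambda}}{2u_x}+\beta x^\delta\Big)+O(t^{-1/2}).
\]
By \eqref{e:A}, replacing $\gamma^2x^{2\lambda}/2$ by $A(x-\ln u_x)$ changes this by at most $Ct^{-1/2}x^{-\iota}(\ln x+|\ln t|)$. Lemma \ref{l:cmp} applies.

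(ii) Take $u=\mu_1x+\mu_2\ln x$. Since $\mu_1\asymp\sqrt t$ and $0\le\mu_2\le\mu_1/2$, we have $u_x=\mu_1(1+O(1/x))$. By \eqref{e:A},
\[
A(x-\ln u_x)=\tfrac{\gamma^2}2\big(x+\tfrac12\ln x\big)+O(1+|\ln t|).
\]
Hence $|u_t-H(x,u_x)|\le Ct^{-1/2}(1+|\ln t|)$, and Lemma \ref{l:cmp} applies.

(iii) Along the curve $x_t=xe^{\beta(T-t)}$, equation \eqref{e:HJ} reads
\[
\frac{\mathrm d}{\mathrm dt}v(t,x_t)=A+\frac Ar+\beta x_t,\qquad A=A(x_t-\ln r).
\]
By \eqref{e:r}, $\ln r=(2\lambda-1)\ln x+O(1+|\ln t|)$ and $|\ln r|\le C\ln x$. So \eqref{e:A} gives
\[
A=\tfrac{\gamma^2}2x_t^{2\lambda}+\gamma^2\lambda(1-\lambda)x_t^{2\lambda-1}\ln x+O\big(x^{2\lambda-1}(1+|\ln t|)\big).
\]
Put $m_0=x_0^{2\lambda-1}$. Since $x_t=x_0(1+O(t))$ and $x_t\asymp x_0$, \eqref{e:b} gives
\[
\frac Ar=\frac{x_0m_0}{2\lambda(1+tm_0)}+O\big(x\,m_0b'(tm_0)+x\big).
\]
The integral of the last expression over $[0,T]$ is $\kappa e^{\beta T}x\ln x+O(x)$. Adding the three contributions proves (iii).
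\end{proof}

\section{Conclusion}

For $\delta=(\lambda+\frac12)\wedge1$, define
\[
\mu^*=\mu_1(T)\quad\text{if }\lambda\le\tfrac12,\qquad\mu^*=\frac{\gamma^2}2\int_0^Te^{2\lambda\beta t}\dd t\quad\text{if }\lambda>\tfrac12.
\]
The preceding sections combine into the following statement.

\begin{thm}
Let $\beta\ge0$, $\gamma>0$, $\lambda\ge0$ and $\delta\in[0,1]$, with $\delta=(\lambda+\frac12)\wedge1$ if $\beta=0$. Let $\Psi$ be given by \eqref{e:Psi}.
\begin{itemize}
\item[(i)] If (EX1) and (EX2) hold and $\E\Psi(|\xi|+\int_0^T\alpha_t\dd t)<\infty$, then BSDE$(\xi,g)$ has an admissible solution. It is unique in this class under (UN1) and (UN2), under (UN3), and under (UN4).
\item[(ii)] No function $\Phi=o(\Psi)$ is sufficient.
\item[(iii)] If $\lambda=0$ or $p<1$, a law $\nu$ is solvable if and only if $\int\Psi\dd\nu<\infty$. Otherwise there is no locally bounded Borel function $\Phi\ge0$ such that $\nu$ is solvable if and only if $\int\Phi\dd\nu<\infty$.
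\item[(iv)] Let $\delta=(\lambda+\frac12)\wedge1$. If $\lambda=0$ or $\lambda>1$, then $\psi_\mu$ is sufficient if and only if $\mu\ge\mu^*$. If $0<\lambda\le1$, then $\psi_\mu$ is sufficient if and only if $\mu>\mu^*$.
\end{itemize}
\end{thm}

\begin{proof}
Parts (i)--(iii) follow from Theorems \ref{t:ex}, \ref{t:opt}, \ref{t:law} and \ref{t:hole}. By Theorem \ref{t:form}, $\ln(\Psi(y)/y)\sim\mu^*(\ln y)^p$. The same theorem shows that, at infinity, the ratio $\Psi/\psi_{\mu^*}$ is bounded if $\lambda=0$, tends to infinity if $0<\lambda\le1$, and tends to zero if $\lambda>1$. So (iv) follows from (i) and (ii).
\end{proof}

When $\lambda>0$ and $p\ge1$, part (iii) shows that the solvable laws cannot be described by a moment. We do not give a description of another kind, and that question remains open.

\end{document}
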